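\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\bT}{\mathbb T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{\textbf{Upper tails for intersections of integrated super-Brownian excursions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
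\maketitle

\begin{abstract}
We prove a large deviation theorem for the intersection local time of $p$ independent integrated super-Brownian excursions in $\R^d$, in the whole subcritical range $d(p-1)<4p$. The upper tail is $\exp\{-(c+o(1))t^{4/(d(p-1))}\}$, where $c$ is given by the best constant in an interpolation inequality for the functional $\int(\Delta f)^2/f$. In the case of two excursions and $2\le d\le 7$ we compute $c$. It is an explicit function of the classical Gagliardo--Nirenberg constant in dimension $d-2$; for example $c=3\pi^2$ in the plane. The proofs are based on the nonlinear equation satisfied by the Laplace transform of a critical branching cluster. The method also gives the optimal bound on the $L^2$ norm of $V$ under which the equation $-\Delta v+v=v^q+V$ is solvable.
\end{abstract}

\section{Introduction}

The integrated super-Brownian excursion (ISE) was introduced by Aldous in 1993 in \cite{Aldous}. It is a random probability measure on $\R^d$, obtained by running Brownian motion along the branches of the continuum random tree. It describes the large scale shape of a critical branching random walk conditioned on its total progeny, and also of lattice trees in high dimensions \cite{DS}. See \cite{LG} for an overview.

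If $\mu_1,\ldots,\mu_p$ are independent copies of ISE, the size of their intersection is measured by the intersection local time, which is formally
\begin{equation*}
\alpha=\int_{\R^d}\mu_1(x)\cdots\mu_p(x)\,dx .
\end{equation*}
The critical dimension for $p$-fold points of the range of super-Brownian motion is $4p/(p-1)$, see \cite{DIP}. In the present paper we work below this dimension and we are interested in the behaviour of $\P(\alpha>t)$ as $t\to\infty$.

For Brownian paths the corresponding problem is well understood. K\"onig and M\"orters \cite{KM} found the upper tail of the intersection local time of a bounded set. Chen \cite{Chen} considered $p$ Brownian motions run up to time $1$, with $d(p-1)<2p$. He showed that their intersection local time $\alpha_{BM}$ satisfies
\begin{equation}\label{e:Chen}
\lim_{t\to\infty}t^{-\frac{2}{d(p-1)}}\log\P(\alpha_{BM}>t)=-\frac p2K^{-\frac{4p}{d(p-1)}},
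\end{equation}
where $K$ is the best constant in the Gagliardo--Nirenberg inequality for the $L^{2p}$ norm on $\R^d$. The monograph \cite{ChenBook} describes the theory which grew out of this result. For random walk ranges above the critical dimension see \cite{AS1}.

Much less is known in the branching case. The large deviation principle of Dembo and Zeitouni \cite{DZ} concerns an ISE which is unusually spread out, whereas a large $\alpha$ requires compression. Angel, Hutchcroft and J\'arai \cite{AHJ} studied the tail of the local time of a critical branching random walk at one site, and Asselah, Schapira and Sousi \cite{ASS} obtained exponential moment bounds for general additive functionals in $d\ge5$. The closest earlier work is that of Asselah and Schapira \cite{AS2}. They estimate the tail of the number of common points of two or more critical branching random walks in high dimensions, and point out that the question is meaningful in every dimension. Below the critical dimension we know of no result on the upper tail of $\alpha$, even for the exponent.

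In this paper we obtain the counterpart of \eqref{e:Chen} for ISE. We show that if $d(p-1)<4p$, then
\begin{equation}\label{e:intro}
\lim_{t\to\infty}t^{-\frac{4}{d(p-1)}}\log\P(\alpha>t)=-\frac p{32}\,\kappa^{-\frac{4p}{d(p-1)}},
\end{equation}
where $\kappa$ is the best constant in the inequality
\begin{equation}\label{e:GN}
\norm f_p\le\kappa\Big(\int_{\R^d}\frac{(\Delta f)^2}{f}\Big)^{a}\Big(\int_{\R^d}f\Big)^{1-a},\qquad a=\frac{d(p-1)}{4p},
\end{equation}
for positive functions $f$ (Theorem \ref{thm:main}).

Although \eqref{e:GN} involves second derivatives, for $p=2$ and $2\le d\le7$ its best constant turns out to be determined by the usual first order Gagliardo--Nirenberg inequality for the $L^3$ norm, \emph{in dimension $d-2$} (Theorem \ref{thm:explicit}). In particular we obtain closed formulas for $d=2$ and $d=3$.

The loss of two dimensions is the one predicted by Parisi and Sourlas for random field models and branched polymers \cite{PS1}, \cite{PS2}, and proved for a model of hard-core branched polymers by Brydges and Imbrie \cite{BI}. Related saddle point computations appear in the physics literature, see e.g.\ \cite{LM}, and the candidate for the extremal function used below is of this type. What has to be proved is that this candidate is globally optimal.

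This question is equivalent to one about the equation
\begin{equation}\label{e:PDE}
-\Delta v+v=v^q+V\qquad\text{in }\R^d
\end{equation}
with $q=2$. Equation \eqref{e:PDE} has a large literature. It is known to have positive solutions when $V\ge0$ is small in a suitable sense, see e.g.\ \cite{Zhu}, \cite{CZ}. Baras and Pierre \cite{BP} characterized solvability of such equations by duality, and Kalton and Verbitsky \cite{KV} gave criteria which are exact up to constants. In Theorem \ref{thm:PDE} we find the optimal bound on $\norm V_2$ which guarantees solvability, for all $d\ge2$ and $q>1$ with $(d-4)q<d$. We are not aware of an earlier determination of this constant.

The outline of our proof of \eqref{e:intro} is taken from the Brownian case: we study high moments, randomize the total mass, smooth the measures and fold them onto a torus (see \cite{DV}, \cite{KM}, \cite{Chen}). However, in the Brownian case the constant comes from the principal eigenvalue of a linear semigroup, and no such semigroup is available here. Instead we use the branching structure, by which the Laplace transform of the cluster solves \eqref{e:PDE} with $q=2$. The role of the eigenvalue is played by the point at which this equation stops being solvable, and spectral arguments are replaced by convexity.

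The paper is organized as follows. In Section \ref{sec:results} we describe the model and state the results. Section \ref{sec:Laplace} is devoted to the moments and the Laplace transform of ISE. The proofs are given in Section \ref{sec:proofs}.

\section{Results}\label{sec:results}

\textbf{Basic assumptions and notation.}
We fix integers $d\ge1$ and $p\ge2$ such that
\begin{equation}\label{e:a}
a:=\frac{d(p-1)}{4p}<1 ,
\end{equation}
and we write $p'=p/(p-1)$, so that $a=d/(4p')$. By $\varphi_\eps$ we denote the centred Gaussian density on $\R^d$ with covariance $\eps\,\mathrm{Id}$, and $\pair{\nu,V}=\int Vd\nu$. The letters $C,c$ stand for positive constants whose values are unimportant.

\medskip
\textbf{Integrated super-Brownian excursion.}
Let $(\mathbf e_s)_{0\le s\le1}$ be a normalized Brownian excursion. Given $\mathbf e$, let $(Z_s)_{0\le s\le 1}$ be a continuous centred Gaussian process in $\R^d$ with independent coordinates, each with covariance $\min_{s\le r\le t}\mathbf e_r$ at times $s\le t$. ISE is the random measure
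\begin{equation*}
\mu(A)=\int_0^1\ind_A(Z_s)\,ds .
\end{equation*}
For independent copies $\mu_1,\ldots,\mu_p$ of $\mu$ we put
\begin{equation}\label{e:alphaeps}
\alpha_\eps=\int_{\R^d}\prod_{j=1}^p(\mu_j*\varphi_\eps)(x)\,dx .
\end{equation}

\begin{prop}\label{prop:existence}
As $\eps\to0$, the random variables $\alpha_\eps$ converge in $L^k(\P)$, for every $k\ge1$, to a random variable $\alpha\ge0$.
\end{prop}

Results of this type for superprocesses go back to Dynkin \cite{Dynkin}. We give a proof because we need a quantitative version.

\begin{notation}
By $\cF$ we denote the class of bounded, smooth, strictly positive functions on $\R^d$ which are integrable together with their first and second derivatives. For $f\in\cF$ let $I(f)=\int(\Delta f)^2/f$. The best constant in \eqref{e:GN} is
\begin{equation*}
\kappa=\sup\Big\{\frac{\norm f_p}{I(f)^a\norm f_1^{1-a}}:\ f\in\cF,\ I(f)<\infty\Big\}.
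\end{equation*}
\end{notation}

Our main result is the following.

\begin{thm}\label{thm:main}
Assume \eqref{e:a}. Then $0<\kappa<\infty$ and
\begin{equation*}
\lim_{t\to\infty}t^{-\frac{4}{d(p-1)}}\log\P(\alpha>t)=-\frac p{32}\,\kappa^{-1/a}.
\end{equation*}
\end{thm}

\begin{rem}
a) The result has a simple heuristic reading, which is not used in the proofs. The probability that $\mu$ is compressed to a very concentrated probability density $f$ is roughly $\exp\{-I(f)/32\}$. If all $p$ measures follow the same $f$, then $\alpha\approx\norm f_p^p$, and \eqref{e:GN} gives the cheapest way to make this equal to $t$.

b) The factor $1/32$ depends on the normalization. If $\mathbf e$ is replaced by $2\mathbf e$, as in \cite{Aldous}, then it becomes $1/8$.
\end{rem}

\textbf{The constant for two excursions.}
For an integer $n\ge0$, $q>1$ and $U\in H^1(\R^n)$ let
\begin{equation}\label{e:S}
S(U)=\int_{\R^n}\Big(\frac{|\nabla U|^2+U^2}2-\frac{|U|^{q+1}}{q+1}\Big),\qquad
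\cE_{n,q}=\inf_{U\ne0}\,\max_{t>0}S(tU).
\end{equation}
Here $\R^0$ is a single point of measure $1$, so that $\cE_{0,q}=\frac12-\frac1{q+1}$. If $n\ge1$ and $(n-2)q<n+2$, then $\cE_{n,q}$ is the energy of the ground state of $-\Delta Q+Q=Q^q$ in $\R^n$. In particular
\begin{equation*}
\cE_{n,2}=\frac16\inf_{U\neq0}\frac{\big(\int_{\R^n}|\nabla U|^2+U^2\big)^3}{\big(\int_{\R^n}|U|^3\big)^2},
\end{equation*}
and by scaling this is an explicit function of the best constant in the Gagliardo--Nirenberg inequality $\norm U_3\le K\norm{\nabla U}_2^{n/6}\norm U_2^{1-n/6}$.

\begin{thm}\label{thm:explicit}
Let $p=2$ and $2\le d\le7$. Then the supremum defining $\kappa$ is attained, and
\begin{equation*}
\lim_{t\to\infty}t^{-4/d}\log\P(\alpha>t)=-c_d,\qquad
c_d=\frac{\kappa^{-8/d}}{16}=\frac d{128}\Big(1-\frac d8\Big)^{\frac{8-d}d}\big(128\pi\,\cE_{d-2,2}\big)^{\frac4d}.
\end{equation*}
\end{thm}

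\begin{ex}
a) If $d=2$, then $\cE_{0,2}=1/6$ and $c_2=3\pi^2$. The sharp form of \eqref{e:GN} is
\begin{equation*}
48\pi^2\Big(\int_{\R^2}f^2\Big)^2\le\Big(\int_{\R^2}f\Big)^3\int_{\R^2}\frac{(\Delta f)^2}f .
\end{equation*}
b) If $d=3$, the ground state is $Q(r)=\frac32\cosh^{-2}(r/2)$ and $\cE_{1,2}=6/5$. Hence
\begin{equation*}
c_3=9\cdot15^{1/3}\,(\pi/2)^{4/3}.
\end{equation*}
c) If $d=4$, then $c_4=2\pi\cE_{2,2}$. Thus $\E e^{\theta\alpha}$ is finite for $\theta<2\pi\cE_{2,2}$ and infinite for $\theta>2\pi\cE_{2,2}$.
\end{ex}

Theorem \ref{thm:explicit} rests on the case $q=2$ of the next result. By a solution of \eqref{e:PDE} we mean a nonnegative $v\in L^q_{loc}(\R^d)$ satisfying the equation in the sense of distributions.

\begin{thm}\label{thm:PDE}
Let $d\ge2$, $q>1$ and $(d-4)q<d$.\\
a) If $V\ge0$ and $\norm V_2^2\le8\pi\cE_{d-2,q}$, then \eqref{e:PDE} has a solution.\\
b) There exists $f_*\in\cF$ with $\norm{f_*}_2^2=8\pi\cE_{d-2,q}$ such that \eqref{e:PDE} with $V=\lambda f_*$ has no solution for any $\lambda>1$.
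\end{thm}

\begin{rem}
For $d\ge3$ we have $f_*(x)=-2Q'(|x|)/|x|$, where $Q$ is the radial profile of the ground state in $\R^{d-2}$. For $q=2$ this function is also extremal in \eqref{e:GN} with $p=2$. We do not have an explicit value of $\kappa$ when $p\ge3$ or $d=1$, and we do not consider lattice versions of Theorem \ref{thm:main}.
\end{rem}

\section{Laplace transform and moments}\label{sec:Laplace}

The formulas in this section are standard consequences of the branching structure (cf.\ \cite{LG}). We derive them in the normalization which will be used later.

For $\sigma>0$ let $L_\sigma(A)=\sigma\mu(\sigma^{-1/4}A)$. This is the occupation measure of a cluster of total mass $\sigma$.

Let $\bT_k$ be the set of plane trees with $k$ leaves in which the root has one child and every other vertex has zero or two children. Such a tree has $2k-1$ edges, and $|\bT_k|\le4^k$. For a vector $t=(t_e)$ of edge lengths we write $|t|=\sum_et_e$. By $X_1,\ldots,X_k$ we denote the positions at the leaves, from left to right, of a Brownian motion indexed by this tree and started from $0$.

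The subtree spanned by $k$ uniform points in the tree coded by $\mathbf e$ has density $k!\,2^{k+1}|t|e^{-2|t|^2}$ with respect to the product of counting measure on $\bT_k$ and Lebesgue measure (see \cite{LG}, Section III.4). Hence, by scaling, for any bounded Borel $F$ on $(\R^d)^k$,
\begin{equation}\label{e:moments}
\E\int F\,dL_\sigma^{\otimes k}=2^{k+1}\sum_{\pi}\sum_{T\in\bT_k}\int_{\R_+^{2k-1}}|t|\,e^{-2|t|^2/\sigma}\,\E F(X_{\pi(1)},\ldots,X_{\pi(k)})\,dt,
\end{equation}
where $\pi$ runs over the permutations of $\{1,\ldots,k\}$.

By $G$ we denote both the operator $(1-\Delta)^{-1}$ and its kernel $G=\frac12\int_0^\infty e^{-t/2}\varphi_t\,dt$. The kernel is positive and radially decreasing, $\int G=1$, $\nabla G\in L^1$, and $G(x)\sim c|x|^{(1-d)/2}e^{-|x|}$ at infinity. It follows that for every ball $B$
\begin{equation}\label{e:Harnack}
G\ind_B(y)\le C_B\,G(x-y),\qquad x\in B,\ y\in\R^d .
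\end{equation}

Let $q>1$ and let $V\ge0$ be a Borel function. The iterates
\begin{equation}\label{e:iterates}
w_0=0,\qquad w_{j+1}=G(V+w_j^q)
\end{equation}
increase to a function $v_V$ with values in $[0,\infty]$. It is the minimal solution of $v=G(V+v^q)$. By Fatou's lemma and induction on $j$,
\begin{equation}\label{e:Fatou}
v_V\le\liminf_{m\to\infty}v_{V_m}\qquad\text{if }V_m\ge0\text{ and }V_m\to V\text{ a.e.}
\end{equation}
If $v_V$ is finite at one point, then $v_V$ is a solution of \eqref{e:PDE}. Indeed, in this case $V+v_V^q$ is locally integrable, and \eqref{e:Harnack} allows us to test the integral equation against $\psi-\Delta\psi$ for any $\psi\in C_c^\infty$.

Finally, let $\mathbf n(d\sigma)=(8\pi)^{-1/2}\sigma^{-3/2}d\sigma$ be the law of the duration under It\^o's measure.

\begin{prop}\label{prop:Laplace}
Let $q=2$, let $V\ge0$ be bounded and define
\begin{equation}\label{e:vk}
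v_1=GV,\qquad v_k=G\Big(\sum_{j=1}^{k-1}v_jv_{k-j}\Big),\quad k\ge2 .
\end{equation}
a) We have $v_V=\sum_{k\ge1}v_k$.\\
b) For every $k\ge1$
\begin{equation}\label{e:Lapl}
\int_0^\infty e^{-\sigma/32}\,\E\pair{L_\sigma,V}^k\,\mathbf n(d\sigma)=\frac14\,8^kk!\,v_k(0).
\end{equation}
Consequently, $\int_0^\infty e^{-\sigma/32}\,\E\big(e^{\pair{L_\sigma,V}/8}-1\big)\mathbf n(d\sigma)=v_V(0)/4$.\\
c) There is a universal constant $C$ such that for $k\ge1$ and $\sigma\ge1$
\begin{equation}\label{e:fixedmass}
\E\pair{L_\sigma,V}^k\le C\sigma^{3/2}e^{\sigma/32}\,8^kk!\,v_k(0).
\end{equation}
\end{prop}

\begin{proof}
a) The series solves $v=G(V+v^2)$, hence it is at least $v_V$. By induction, its $j$-th partial sum is at most the iterate $w_j$ in \eqref{e:iterates}.

b) We integrate \eqref{e:moments} with $F=V^{\otimes k}$, using
\begin{equation*}
\int_0^\infty e^{-\sigma/32}\,\ell\,e^{-2\ell^2/\sigma}\,\mathbf n(d\sigma)=\frac14e^{-\ell/2},\qquad\ell>0 .
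\end{equation*}
The integral over the length of each edge then gives the operator $2G$. Splitting a tree at its first branch point, we see that the sum over $\bT_k$ satisfies the recursion \eqref{e:vk}. The total numerical factor is $k!\cdot2^{k+1}\cdot\frac14\cdot2^{2k-1}$.

c) By \eqref{e:moments}, $\E\pair{L_\sigma,V}^k$ is nondecreasing in $\sigma$. It suffices to restrict the integral in \eqref{e:Lapl} to $[\sigma,\sigma+1]$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Auxiliary lemmas}

Fix $q>1$ and denote
\begin{equation*}
\cN u=u-\Delta u-|u|^q .
\end{equation*}
We call $w$ a \emph{supersolution} for $V\ge0$ if $0\le w\in L^q_{loc}$ and $\cN w\ge V$ in the sense of distributions. The following facts will be used repeatedly.
\begin{itemize}
\item[(i)] $\cN$ is concave. In particular, if $\rho$ is a smooth compactly supported probability density and $\cN w\ge V$, then $\cN(w*\rho)\ge V*\rho$.
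\item[(ii)] Suppose that $w$ and $V\ge0$ are bounded and $\cN w\ge V$. Applying $G$ we get $w\ge G(V+|w|^q)$ a.e. Hence $w\ge0$ and $v_V\le\norm w_\infty$.
\item[(iii)] $\cN(1/2)=2^{-1}-2^{-q}>0$.
\end{itemize}
For a finite nonnegative measure $f$, or a nonnegative integrable function, let
\begin{equation*}
J(f)=\sup_{u\in C_c^\infty}\int\cN u\,df .
\end{equation*}
This functional is convex and invariant under translations and rotations. Multiplying $u$ by a cutoff function we see that
\begin{equation}\label{e:Jbounded}
J(f)\ge\int\cN u\,df\qquad\text{if $u$ is smooth and $u,\nabla u,\Delta u$ are bounded.}
\end{equation}

The first lemma says that a small decrease of $V$ turns any supersolution into a uniformly bounded one. The device of composing with a concave function comes from \cite{BCMR}.

\begin{lem}\label{lem:bounded}
For any $\theta\in(0,1)$ and $A>0$ there exists $K=K(\theta,A,q)$ such that $v_{\theta V}\le K$ whenever $0\le V\le A$ and $V$ has a supersolution.
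\end{lem}

\begin{proof}
By (i) and \eqref{e:Fatou} we may assume that $V$ and its supersolution $w$ are smooth. By the strong maximum principle either $w>0$, or $w\equiv0$, in which case $V\equiv0$. For $\delta>0$ let
\begin{equation*}
\Phi(s)=s\,(1+\delta s^{q-1})^{-\frac1{q-1}},\qquad s>0 .
\end{equation*}
This function is increasing and concave, $\Phi(s)\ge s\Phi'(s)$, and
\begin{equation}\label{e:Phi}
s^q\Phi'(s)=\Phi(s)^q,\qquad \delta\,\Phi(s)^{q-1}=1-\Phi'(s)^{\frac{q-1}q}.
\end{equation}
Put $\tau=\sqrt\theta$ and $u=\tau\Phi(w)$. Since $-\Delta\Phi(w)\ge\Phi'(w)(w^q+V-w)$, we obtain
\begin{equation*}
\cN u\ge\tau\Phi'(w)V+(\tau-\tau^q)\Phi(w)^q .
\end{equation*}
Where $\Phi'(w)\ge\tau$, the first term is at least $\theta V$. Elsewhere, by \eqref{e:Phi}, the second term is at least $A$, provided that $\delta=\delta(\theta,A,q)$ is small enough. Thus $\cN u\ge\theta V$ and $u\le\delta^{-1/(q-1)}$, and we apply (ii).
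\end{proof}

The next lemma is a version of the duality criterion of Baras and Pierre \cite{BP}.

\begin{lem}\label{lem:duality}
Let $V\ge0$ be bounded and continuous.\\
a) If $V$ has a supersolution, then $\int Vf\le J(f)$ for all $f\in\cF$.\\
b) If $V$ has compact support and $\int Vf\le J(f)$ for all $f\in\cF$, then $\theta V$ has a bounded supersolution for every $\theta\in(0,1)$. If $V$ is radial, it suffices to assume the inequality for radial $f\in\cF$.
\end{lem}

\begin{proof}
a) By Lemma \ref{lem:bounded}, $v_{\theta V}$ is bounded for $\theta<1$. Using (i) and \eqref{e:Jbounded} with $u=v_{\theta V}*\rho$ we get $J(f)\ge\theta\int(V*\rho)f$. Now let $\rho\to\delta_0$ and $\theta\to1$.

b) Let $\mathcal K$ be the set of $W\in C_0(\R^d)$ such that $W\le\cN u$ for some $u\in C_c^\infty$. By (i) this set is convex. Suppose that $V$ is not in its closure. By the Hahn--Banach theorem there is a finite signed measure $f_0\neq 0$ with $\int Vdf_0>\sup_{W\in\mathcal K}\int Wdf_0$. Subtracting a nonnegative function does not lead out of $\mathcal K$, so $f_0\ge0$ and the supremum equals $J(f_0)$.

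The function $f=f_0*\varphi_\eps$ belongs to $\cF$ and $J(f)\le J(f_0)$. Hence $\int Vf>J(f)$ for small $\eps$. If $V$ is radial, this remains true after averaging $f$ over rotations. This contradicts the assumption.

Therefore, for every $\eta>0$ there is $u\in C_c^\infty$ with $\cN u\ge V-\eta$. For small $\eta$ we have $\cN(\theta u+\frac{1-\theta}2)\ge\theta V$ by (i) and (iii), and this function is nonnegative by (ii).
\end{proof}

In the next two lemmas $q=2$. We denote
\begin{equation}\label{e:Lambda}
\Lambda=\inf_{f\in\cF}\frac{J(f)}{\norm f_p}.
\end{equation}

\begin{lem}\label{lem:Lambda}
We have $\Lambda<\infty$ and $\Lambda^{-1}=4a^a(1-a)^{1-a}\kappa$. A minimizer in \eqref{e:Lambda} attains the supremum defining $\kappa$.
\end{lem}

\begin{proof}
For $f\in\cF$ we have $\int(\cN u) f=\int(u(f-\Delta f)-u^2f)$. The integrand is maximal for $u=(f-\Delta f)/(2f)$. Multiplying this function by cutoffs and using $\int\Delta f=0$ we obtain
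\begin{equation*}
J(f)=\frac14\int\frac{(f-\Delta f)^2}f=\frac14\big(\norm f_1+I(f)\big).
\end{equation*}
This is finite for $f=\varphi_1$. If $f$ is replaced by $s^df(s\,\cdot)$, the ratio in \eqref{e:Lambda} becomes $(\norm f_1+s^4I(f))/(4s^{4a}\norm f_p)$. Its minimum over $s>0$ is $I(f)^a\norm f_1^{1-a}/(4a^a(1-a)^{1-a}\norm f_p)$.
\end{proof}

To pass from $\R^d$ to a torus we need to know that a bound on $V$ in each large cube is sufficient for solvability.

\begin{lem}\label{lem:local}
Let $0<\lambda<\Lambda$ and $A>0$. There exist $N\ge1$ and $K<\infty$ such that $v_V\le K$ for every continuous $V$ satisfying $0\le V\le A$ and
\begin{equation*}
\norm{V\ind_{z+[0,N]^d}}_{p'}\le\lambda\qquad\text{for all }z\in\R^d .
\end{equation*}
\end{lem}

\begin{proof}
Fix $\theta\in(0,1)$ with $\lambda\le\theta^4\Lambda$, and $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$ and $\int\chi^2\ge\theta$. Put $\chi_z(x)=\chi((x-z)/N)$ and $V_z=\theta^{-2}\chi_zV$.

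We have $\norm{\theta^{-2}V_z}_{p'}\le\Lambda$. By H\"older's inequality and Lemma \ref{lem:duality}b), $\theta^{-1}V_z$ has a supersolution. By Lemma \ref{lem:bounded}, $u_z:=v_{V_z}$ is bounded by a constant $K_0=K_0(\theta,A)$. Since $u_z=G(V_z+u_z^2)$ and $\nabla G\in L^1$, the gradient of $u_z$ is also bounded uniformly in $z$, $N$ and $V$. Hence
\begin{align*}
\cN(\chi_zu_z)&=\chi_zV_z+(\chi_z-\chi_z^2)u_z^2-2\nabla\chi_z\cdot\nabla u_z-u_z\Delta\chi_z\\
&\ge\theta^{-2}\chi_z^2V-\frac CN\ind_{z+[0,N]^d},
\end{align*}
where $C$ depends only on $\theta$, $A$ and $\chi$.

Let $w=N^{-d}\int_{\R^d}\chi_zu_z\,dz$. At a given point $x$ this is an average over $z\in x-[0,N]^d$. Thus $0\le w\le K_0$ and, by Jensen's inequality, $\cN w\ge\theta^{-1}V-C/N$. For large $N$ it follows from (i) and (iii) that $\cN(\theta w+\frac{1-\theta}2)\ge V$, and we apply (ii).
\end{proof}

The following estimate will be used to remove the smoothing in \eqref{e:alphaeps}. For $T\in\bT_k$, $\xi=(\xi_1,\ldots,\xi_k)\in(\R^d)^k$ and an edge $e$, let $\xi_e$ be the sum of $\xi_i$ over the leaves $i$ which are separated from the root by $e$.

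\begin{lem}\label{lem:tree}
For any $T\in\bT_k$, any edge $e_0$ of $T$ and any Borel $h\ge0$ on $\R^d$,
\begin{equation*}
\int_{(\R^d)^k}h(\xi_{e_0})\prod_eh(\xi_e)\,d\xi\le\Big(\int_{\R^d}h^2\Big)^k .
\end{equation*}
\end{lem}

\begin{proof}
At each of the $k-1$ branch points one edge leads towards $e_0$, or is equal to $e_0$. Colour one of the two other edges red and the other blue. Then every edge except $e_0$ has exactly one colour. Let $B_1$ consist of $e_0$ and the red edges, and $B_2$ of $e_0$ and the blue edges. The integrand equals $\prod_{e\in B_1}h(\xi_e)\prod_{e\in B_2}h(\xi_e)$.

At a branch point, each of the three vectors $\xi_e$ is the sum or the difference of the other two. Moving away from $e_0$, we see that all the $\xi_e$, and in particular $\xi_1,\ldots,\xi_k$, are integer combinations of $(\xi_e)_{e\in B_1}$. Hence the map $\xi\mapsto(\xi_e)_{e\in B_1}$ has determinant $\pm1$. The same holds for $B_2$, and the lemma follows from the Cauchy--Schwarz inequality.
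\end{proof}

The last lemma provides the extremal function for Theorem \ref{thm:PDE}.

\begin{lem}\label{lem:ground}
Let $n\ge0$, $q>1$ and $(n-2)q<n+2$. There exists a positive, nonincreasing $W\in C^\infty([0,\infty))$ such that
\begin{equation}\label{e:ODE}
4sW''+2nW'=W-W^q ,
\end{equation}
$W$ and its first three derivatives are $O(e^{-c\sqrt s})$, and the function $Q(x)=W(|x|^2)$ on $\R^n$ satisfies $S(Q)=\cE_{n,q}$.
\end{lem}

\begin{proof}
For $n\ge1$, \eqref{e:ODE} is the equation $-\Delta Q+Q=Q^q$. The statement is the classical existence of a positive, radially decreasing, exponentially decaying ground state (see \cite{BL} and \cite{Caz}, Chapter 8).

For $n=0$ we need a solution with $W(0)=1$. For $b>0$ let $W_b$ be the maximal solution of
\begin{equation*}
W'(s)=-b+\int_0^s\frac{W(r)-|W(r)|^q}{4r}\,dr,\qquad W(0)=1 .
\end{equation*}
The numerator vanishes at $W=1$, so Picard iteration for $W'$ converges near $0$. The solution is unique, depends continuously on $b$, and is smooth as long as it is positive. It is strictly convex as long as $0<W_b<1$.

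Let $I_1$ be the set of $b$ for which $W_b$ vanishes before $W_b'$ does, and $I_2$ the set of $b$ for which $W_b'$ vanishes before $W_b$ does. By uniqueness $W_b$ and $W_b'$ have no common zero. In both cases the first zero is simple, so $I_1$ and $I_2$ are open and disjoint.

While $W_b$ is positive and decreasing we have $W_b-W_b^q\le(q-1)(1-W_b)\le(q-1)bs$, and thus $W_b'\le-b/2$ for $s\le2/(q-1)$. Hence $b\in I_1$ if $b>q-1$. As $b\to0$, $-W_b'/b$ converges locally uniformly to the solution of the linearized equation, which is the Bessel function $J_0(\sqrt{(q-1)s})$. It changes sign, so all small $b$ belong to $I_2$.

Consequently some $b$ belongs to neither set. The corresponding $W$ is positive, decreasing and convex on $[0,\infty)$. Since $W''$ is integrable, \eqref{e:ODE} forces $W(\infty)=0$. For large $r$ the function $Q(r)=W(r^2)$ satisfies $Q''-Q'/r\ge Q/2$, so $Q(r)\le Ce^{-r/2}$ by the maximum principle. The decay of the derivatives follows from \eqref{e:ODE}.
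\end{proof}

\subsection{Proof of Proposition \ref{prop:existence}}

Let $\alpha^\sigma_\eps$ be defined as in \eqref{e:alphaeps}, with $\mu_1,\ldots,\mu_p$ replaced by the corresponding measures $L_\sigma^1,\ldots,L_\sigma^p$. By scaling,
\begin{equation}\label{e:scaling}
\alpha^\sigma_\eps=\sigma^{p(1-a)}\alpha_{\eps/\sqrt\sigma}.
\end{equation}
Fix $0<b<1-a$. We will show that for all even $k$, $\sigma>0$ and $0<\eps'<\eps$
\begin{equation}\label{e:UV}
\E(\alpha^\sigma_\eps-\alpha^\sigma_{\eps'})^k\le(C\eps^b)^k(k!)^pe^{p\sigma/32},
\end{equation}
where $C$ depends only on $d$, $p$ and $b$. For $\sigma=1$ this proves the proposition.

By Fourier inversion,
\begin{equation*}
\alpha^\sigma_\eps=(2\pi)^{-d(p-1)}\int_{\zeta_1+\cdots+\zeta_p=0}e^{-\eps\sum_j|\zeta_j|^2/2}\prod_{j=1}^p\widehat{L_\sigma^j}(\zeta_j)\,d\zeta_1\cdots d\zeta_{p-1}.
\end{equation*}
The exponential factors for $\eps$ and $\eps'$ differ by at most $\eps^b\prod_j(1+|\zeta_j|^2)^b$. For $\xi\in(\R^d)^k$ let
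\begin{equation*}
\Psi(\xi)=\Big|\E\prod_{i=1}^k\widehat{L_\sigma}(\xi_i)\Big|\,\prod_{i=1}^k(1+|\xi_i|^2)^b .
\end{equation*}
Expanding the $k$-th power, and using independence and then Young's inequality, we obtain
\begin{equation}\label{e:Young}
\E(\alpha^\sigma_\eps-\alpha^\sigma_{\eps'})^k\le\eps^{bk}\,\Psi^{*p}(0)\le\eps^{bk}\norm\Psi_{p'}^p .
\end{equation}

We now apply \eqref{e:moments}. We have $\E\exp(i\sum_j\xi_j\cdot X_j)=\prod_ee^{-t_e|\xi_e|^2/2}$. Moreover $e^{-2|t|^2/\sigma}\le e^{\sigma/32}e^{-|t|/2}$, and $|t|=\sum_{e_0}t_{e_0}$. After integration over the lengths, $|\E\prod_i\widehat{L_\sigma}(\xi_i)|$ is bounded by a sum of at most $k!\,4^k(2k-1)$ terms, indexed by $\pi$, $T$ and $e_0$. Up to a permutation of the variables each of them equals
\begin{equation*}
2^{3k+1}e^{\sigma/32}\,(1+|\xi_{e_0}|^2)^{-1}\prod_e(1+|\xi_e|^2)^{-1}.
\end{equation*}
Each $\xi_i$ is equal to $\xi_e$ for the edge ending at the $i$-th leaf. Therefore the weights in $\Psi$ are absorbed by changing all the exponents from $-1$ to $b-1$. We use Lemma \ref{lem:tree} with $h(\zeta)=(1+|\zeta|^2)^{(b-1)p'}$, which is square integrable because $4(1-b)p'>d$. This gives $\norm\Psi_{p'}\le C^kk!\,e^{\sigma/32}$, and \eqref{e:UV} follows from \eqref{e:Young}.\qed

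\subsection{Proof of Theorem \ref{thm:main}}

In this subsection $q=2$.

\subsubsection{Asymptotics of moments and proof of Theorem \ref{thm:main}}

Let $\alpha^\sigma=\sigma^{p(1-a)}\alpha$. By \eqref{e:scaling} this is the limit of $\alpha^\sigma_\eps$ as $\eps\to0$. We denote
\begin{equation*}
\sigma_k=32(1-a)k,\qquad M_k=\frac1k\big(\E(\alpha^{\sigma_k})^k\big)^{\frac1{pk}} .
\end{equation*}
The theorem will be deduced from the following proposition.

\begin{prop}\label{prop:moments}
We have $\Lambda>0$ and $\lim_{k\to\infty}M_k=8e^{-a}/\Lambda$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:Lambda} and Proposition \ref{prop:moments}, $0<\kappa<\infty$ and
\begin{equation*}
(\E\alpha^k)^{\frac1{pk}}=kM_k\,\sigma_k^{a-1}\sim\Big(\frac ke\Big)^a\frac{8}{\Lambda\,(32(1-a))^{1-a}}=\Big(\frac ke\Big)^a\kappa\,(32a)^a .
\end{equation*}
We use the following Tauberian theorem (\cite{KM}, Lemma 2.3; see also \cite{ChenBook}, Theorem 1.2.8). If $Y\ge0$, $\gamma>0$ and $(\E Y^k/(k!)^\gamma)^{1/k}\to D\in(0,\infty)$, then $t^{-1/\gamma}\log\P(Y>t)\to-\gamma D^{-1/\gamma}$.

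In our case $\gamma=pa=d(p-1)/4$ and $D=\kappa^p(32a)^{pa}$. Hence $\gamma D^{-1/\gamma}=\frac p{32}\kappa^{-1/a}$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:moments}}

The proof is divided into four steps.

\medskip
\textbf{Step 1.} Let $\lambda>\Lambda$. We first show that there is a continuous, compactly supported $V\ge0$ with $\norm V_{p'}=\lambda$, for which the functions \eqref{e:vk} satisfy
\begin{equation}\label{e:radius}
\liminf_{k\to\infty}v_k(0)^{1/k}\ge1 .
\end{equation}
Choose $f\in\cF$ with $J(f)<\lambda\norm f_p$, and then $V$ as above with $\int Vf>J(f)$. By Lemma \ref{lem:duality}a), $V$ has no supersolution. Hence $\sum_kv_k=v_V$ is infinite everywhere.

Let $B$ be the unit ball and $m_k=\inf_Bv_k\in(0,\infty)$. From \eqref{e:vk} we get $m_{j+k}\ge c\,m_jm_k$ with $c=\inf_BG\ind_B$. By Fekete's lemma, $\lim_km_k^{1/k}$ exists. Each $v_k$ is of the form $Gg$ with $g\ge0$, so \eqref{e:Harnack} gives $\int_Bv_k\le C_Bm_k$. Thus $\sum_km_k=\infty$, and the limit is at least $1$. This proves \eqref{e:radius}.

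\medskip
\textbf{Step 2.} We now prove that
\begin{equation}\label{e:lower}
\liminf_{k\to\infty}M_k\ge8e^{-a}/\lambda\qquad\text{for every }\lambda>\Lambda .
\end{equation}
Take $V$ from Step 1 and let $g(x_1,\ldots,x_k)=\E\prod_i(L_\sigma*\varphi_\eps)(x_i)$. Then
\begin{equation*}
\int gV^{\otimes k}=\E\pair{L_\sigma,V*\varphi_\eps}^k,\qquad\int g^p=\E(\alpha^\sigma_\eps)^k .
\end{equation*}
Applying H\"older's inequality and letting $\eps\to0$ we obtain
\begin{equation*}
\E\pair{L_\sigma,V}^k\le\lambda^k\big(\E(\alpha^\sigma)^k\big)^{1/p}=(\lambda kM_k)^k(\sigma/\sigma_k)^{(1-a)k}.
\end{equation*}
We insert this into \eqref{e:Lapl}. By Stirling's formula,
\begin{equation*}
\lim_{k\to\infty}\Big(\int_0^\infty(\sigma/\sigma_k)^{(1-a)k}e^{-\sigma/32}\,\mathbf n(d\sigma)\Big)^{1/k}=e^{a-1}.
\end{equation*}
Together with \eqref{e:radius} this yields $8/e\le\lambda e^{a-1}\liminf_kM_k$, which is \eqref{e:lower}.

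\medskip
\textbf{Step 3.} Next we remove the smoothing. We use \eqref{e:UV} with $\sigma=\sigma_k$ and with whichever of the exponents $k$, $k+1$ is even. Letting $\eps'\to0$ we get
\begin{equation}\label{e:UV2}
M_k^p\le k^{-p}\big(\E(\alpha^{\sigma_k}_\eps)^k\big)^{1/k}+C\eps^b ,
\end{equation}
where $C$ does not depend on $k$ and $\eps$. Since $\alpha_1^\sigma\le C\sigma^p$, the sequence $(M_k)$ is bounded. By \eqref{e:lower} it follows that $\Lambda>0$.

In view of \eqref{e:lower} and \eqref{e:UV2}, it remains to show that for fixed $\eps>0$ and $0<\lambda<\Lambda$
\begin{equation}\label{e:upper}
\limsup_{k\to\infty}\frac1k\big(\E(\alpha^{\sigma_k}_\eps)^k\big)^{\frac1{pk}}\le8e^{-a}/\lambda .
\end{equation}

\medskip
\textbf{Step 4.} For $N\ge1$ let $D=[0,N]^d$. Let $\mathcal V_N$ be the set of functions $V=h*\varphi_\eps$, where $h\ge0$ is $N\Z^d$-periodic and $\norm{h\ind_D}_{p'}\le1$.

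Every $V\in\mathcal V_N$ has $L^{p'}$ norm at most $1$ on each translate of $D$. Moreover, the integral of $h$ over any unit cube is at most $1$. Hence $V$ and $|\nabla V|$ are bounded by a constant $A_\eps$ which does not depend on $N$. We take $N$ and $K$ from Lemma \ref{lem:local} with $A=\lambda A_\eps$. Then $v_{\lambda V}\le K$, so $v_k(0)\le K\lambda^{-k}$ by Proposition \ref{prop:Laplace}a). Now \eqref{e:fixedmass} gives
\begin{equation}\label{e:oneV}
\limsup_{k\to\infty}\frac1k\big(\E\pair{L_{\sigma_k},V}^k\big)^{1/k}\le8e^{-a}/\lambda,\qquad V\in\mathcal V_N .
\end{equation}

Let $Y_j(x)=\sum_{z\in N\Z^d}(L^j_\sigma*\varphi_\eps)(x+z)$. Then
\begin{equation*}
\alpha^\sigma_\eps\le\int_D\prod_{j=1}^pY_j\le\prod_{j=1}^p\norm{Y_j\ind_D}_p=\prod_{j=1}^p\sup_{V\in\mathcal V_N}\pair{L^j_\sigma,V}.
\end{equation*}
Fix $\eta>0$. By the Arzel\`a--Ascoli theorem, $\mathcal V_N$ contains a finite $\eta$-net $V_1,\ldots,V_m$ for the uniform norm. The measure $L_\sigma$ has mass $\sigma$. Hence, by independence and Minkowski's inequality,
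\begin{equation*}
\big(\E(\alpha^\sigma_\eps)^k\big)^{\frac1{pk}}\le\Big(\sum_{i=1}^m\E\pair{L_\sigma,V_i}^k\Big)^{1/k}+\eta\sigma .
\end{equation*}
We put $\sigma=\sigma_k$, use \eqref{e:oneV} and let $\eta\to0$. This proves \eqref{e:upper} and the proposition.\qed

\subsection{Proof of Theorem \ref{thm:PDE}}\label{sec:PDE}

Denote $n=d-2$ and $\Lambda_*=(8\pi\cE_{n,q})^{1/2}$. The assumption $(d-4)q<d$ is the same as $(n-2)q<n+2$, so $\Lambda_*>0$ by the Sobolev inequality.

\medskip
\textbf{Step 1.} We show that
\begin{equation}\label{e:radial}
J(f)\ge\Lambda_*\norm f_2\qquad\text{for all radial }f\in\cF .
\end{equation}
This is where the dimension drops. We identify a radial function with its profile and put
\begin{equation*}
U(r)=\frac12\int_r^\infty sf(s)\,ds .
\end{equation*}
We will regard $U$ both as a function on $\R^d$ and as a function on $\R^n$.

The first two derivatives of $f$ are integrable, so $f(r)$ and $f'(r)$ are $o(r^{1-d})$ at infinity. Hence on $\R^d$ the functions $U$, $\nabla U=-\frac12xf$ and $\Delta U=-\frac d2f-\frac12x\cdot\nabla f$ are bounded. Integration by parts gives
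\begin{equation}\label{e:id1}
-\int_{\R^d}f\Delta U=\frac d4\norm f_2^2 .
\end{equation}
For $n\ge1$ the areas of the unit spheres of $\R^n$ and $\R^d$ have ratio $n/(2\pi)$. Therefore, for all $n\ge0$,
\begin{equation}\label{e:id2}
\int_{\R^n}|\nabla U|^2=\frac n{8\pi}\norm f_2^2 .
\end{equation}
Next, write $\R^d=\R^n\times\R^2$. For $x\in\R^n$ and $j\ge0$, polar coordinates in $\R^2$ give
\begin{equation*}
\int_{\R^2}(U^jf)(x,y)\,dy=2\pi\int_{|x|}^\infty U(s)^jf(s)\,s\,ds=\frac{4\pi}{j+1}U(|x|)^{j+1}.
\end{equation*}
Hence
\begin{equation}\label{e:id3}
\int_{\R^d}U^jf=\frac{4\pi}{j+1}\int_{\R^n}U^{j+1}.
\end{equation}
In particular $U\in H^1(\R^n)$. We combine \eqref{e:id1}, \eqref{e:id2} and \eqref{e:id3} with $j=1$ and $j=q$. Since $\frac d4=\frac12+\frac n4$, for every $t>0$ we obtain
\begin{equation}\label{e:key}
\int_{\R^d}\cN(tU)\,f=\frac t2\norm f_2^2+\frac{4\pi}tS(tU),
\end{equation}
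where $S$ is the functional \eqref{e:S} on $\R^n$. Choose $t$ which maximizes $S(tU)$. By \eqref{e:Jbounded} and the definition of $\cE_{n,q}$,
\begin{equation*}
J(f)\ge\frac t2\norm f_2^2+\frac{4\pi}t\cE_{n,q}\ge\Lambda_*\norm f_2 .
\end{equation*}

\medskip
\textbf{Step 2.} We prove part b). Take $W$ from Lemma \ref{lem:ground} and for $x\in\R^d$ put
\begin{equation*}
Q(x)=W(|x|^2),\qquad f_*(x)=-4W'(|x|^2).
\end{equation*}
In $\R^d$ the Laplacian of $g(|x|^2)$ is $4sg''(s)+2dg'(s)$ at $s=|x|^2$, and $2d=2n+4$. Hence \eqref{e:ODE} and its derivative give
\begin{equation}\label{e:pair}
\cN Q=f_*,\qquad f_*-\Delta f_*=qQ^{q-1}f_*\qquad\text{in }\R^d .
\end{equation}
We have $f_*\ge0$ and $f_*\not\equiv0$, so $f_*>0$ by the strong maximum principle. Thus $f_*\in\cF$.

The function $U$ associated with $f_*$ in Step 1 is $Q$. By \eqref{e:pair}, the identity \eqref{e:key} with $t=1$ reads $\norm{f_*}_2^2=\frac12\norm{f_*}_2^2+4\pi\cE_{n,q}$. Hence $\norm{f_*}_2=\Lambda_*$.

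For any $u\in C_c^\infty$, by \eqref{e:pair} and Young's inequality,
\begin{equation*}
\int(\cN u)f_*=\int\big(qQ^{q-1}u-|u|^q\big)f_*\le(q-1)\int Q^qf_*=\int(\cN Q)f_*=\norm{f_*}_2^2 .
\end{equation*}
Therefore
\begin{equation}\label{e:Jstar}
J(f_*)\le\norm{f_*}_2^2=\Lambda_*\norm{f_*}_2 .
\end{equation}
By Lemma \ref{lem:duality}a), $\lambda f_*$ has no supersolution if $\lambda>1$.

\medskip
\textbf{Step 3.} Suppose that $V\ge0$ is continuous, has compact support and $\norm V_2<\Lambda_*$. We show that $v_V$ is bounded.

Let $V^*$ be the symmetric decreasing rearrangement of $V$. It is continuous, has compact support and $\norm{V^*}_2=\norm V_2$. By \eqref{e:radial}, Lemma \ref{lem:duality}b) and (ii), $v_{V^*}$ is bounded.

We compare $v_V$ with $v_{V^*}$ by a standard symmetrization argument (cf.\ \cite{ALT}). For nonnegative, bounded, integrable functions write $g\prec h$ if $h$ is radially nonincreasing and $\int_Eg\le\int_{E^*}h$ for every set $E$ of finite measure, where $E^*$ is the centred ball of the same measure. This relation is preserved under sums, and it implies $\norm g_\infty\le\norm h_\infty$. It also implies $g^q\prec h^q$, by the Hardy--Littlewood--P\'olya inequality. Finally, it implies $Gg\prec Gh$. Indeed, $Gh$ and $G\ind_{E^*}$ are radially nonincreasing, so by the Riesz rearrangement inequality (\cite{LL}, Theorem 3.7)
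\begin{equation*}
\int_EGg\le\int g^*\,G\ind_{E^*}\le\int h\,G\ind_{E^*}=\int_{E^*}Gh .
\end{equation*}
By induction, each iterate \eqref{e:iterates} for $V$ is in this relation with the corresponding iterate for $V^*$. Hence $\norm{v_V}_\infty\le\norm{v_{V^*}}_\infty<\infty$.

\medskip
\textbf{Step 4.} Let now $V\ge0$ be arbitrary with $\norm V_2\le\Lambda_*$. Choose functions $V_m$ as in Step 3 converging to $V$ a.e. Let $q'=q/(q-1)$ and $\psi=\chi^l$, where $0\le\chi\in C_c^\infty$, $\chi\not\equiv0$ and $l>2q'$ is an integer. Testing the equation for the bounded function $v_{V_m}$ against $\psi$ we get
\begin{equation*}
\int v_{V_m}^q\psi\le\int v_{V_m}(\psi-\Delta\psi)\le\frac12\int v_{V_m}^q\psi+C\int_{\{\psi>0\}}|\psi-\Delta\psi|^{q'}\psi^{1-q'} .
\end{equation*}
The last integral is finite and does not depend on $m$. By \eqref{e:Fatou} and Fatou's lemma, $\int v_V^q\psi<\infty$. Hence $v_V$ is finite at some point, and so it is a solution of \eqref{e:PDE}. This proves part a).\qed

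\subsection{Proof of Theorem \ref{thm:explicit}}

Let $p=q=2$, so that $a=d/8$, and let $\Lambda_*$ be as in Section \ref{sec:PDE}. By Theorem \ref{thm:PDE}a) and Lemma \ref{lem:duality}a), we have $\int Vf\le J(f)$ for all $f\in\cF$ and all bounded continuous $V\ge0$ with $\norm V_2\le\Lambda_*$. Taking $V=\Lambda_*f/\norm f_2$ we obtain $J(f)\ge\Lambda_*\norm f_2$. By \eqref{e:Jstar} equality holds for $f_*$.

Thus $\Lambda=\Lambda_*=(8\pi\cE_{d-2,2})^{1/2}$, and the infimum in \eqref{e:Lambda} is attained. By Lemma \ref{lem:Lambda} the supremum defining $\kappa$ is attained as well, and
\begin{equation*}
\frac1{16}\kappa^{-1/a}=\frac a{16}(1-a)^{\frac{1-a}a}\big(16\Lambda_*^2\big)^{\frac1{2a}}=\frac d{128}\Big(1-\frac d8\Big)^{\frac{8-d}d}\big(128\pi\,\cE_{d-2,2}\big)^{\frac4d}.
\end{equation*}
It remains to apply Theorem \ref{thm:main}.\qed

\begin{thebibliography}{29}
\itemsep=0pt

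\bibitem{Aldous} D.~Aldous. Tree-based models for random distribution of mass. {\em J. Statist. Phys.} 73 (1993), 625--641.

\bibitem{ALT} A.~Alvino, P.-L.~Lions, G.~Trombetti. Comparison results for elliptic and parabolic equations via Schwarz symmetrization. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 37--65.

\bibitem{AHJ} O.~Angel, T.~Hutchcroft, A.~J\'arai. On the tail of the branching random walk local time. {\em Probab. Theory Relat. Fields} 180 (2021), 467--494.

\bibitem{AS1} A.~Asselah, B.~Schapira. Large deviations for intersections of random walks. {\em Comm. Pure Appl. Math.} 76 (2023), 1531--1553.

\bibitem{AS2} A.~Asselah, B.~Schapira. On the intersection of critical percolation clusters and other tree-like random graphs. arXiv:2411.19145.

\bibitem{ASS} A.~Asselah, B.~Schapira, P.~Sousi. Local times and capacity for transient branching random walks. arXiv:2303.17572.

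\bibitem{BP} P.~Baras, M.~Pierre. Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985), 185--212.

\bibitem{BL} H.~Berestycki, P.-L.~Lions. Nonlinear scalar field equations, I. Existence of a ground state. {\em Arch. Rational Mech. Anal.} 82 (1983), 313--345.

\bibitem{BCMR} H.~Brezis, T.~Cazenave, Y.~Martel, A.~Ramiandrisoa. Blow up for $u_t-\Delta u=g(u)$ revisited. {\em Adv. Differential Equations} 1 (1996), 73--90.

\bibitem{BI} D.C.~Brydges, J.Z.~Imbrie. Branched polymers and dimensional reduction. {\em Ann. of Math.} 158 (2003), 1019--1039.

\bibitem{CZ} D.-M.~Cao, H.-S.~Zhou. Multiple positive solutions of nonhomogeneous semilinear elliptic equations in $\R^N$. {\em Proc. Roy. Soc. Edinburgh Sect. A} 126 (1996), 443--463.

\bibitem{Caz} T.~Cazenave. Semilinear Schr\"odinger equations. Courant Lecture Notes 10, Amer. Math. Soc., Providence, 2003.

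\bibitem{Chen} X.~Chen. Exponential asymptotics and law of the iterated logarithm for intersection local times of random walks. {\em Ann. Probab.} 32 (2004), 3248--3300.

\bibitem{ChenBook} X.~Chen. Random walk intersections: large deviations and related topics. Math. Surveys Monogr. 157, Amer. Math. Soc., Providence, 2010.

\bibitem{DIP} D.A.~Dawson, I.~Iscoe, E.A.~Perkins. Super-Brownian motion: path properties and hitting probabilities. {\em Probab. Theory Relat. Fields} 83 (1989), 135--205.

\bibitem{DZ} A.~Dembo, O.~Zeitouni. Large deviations for random distribution of mass. In: Random discrete structures, IMA Vol. Math. Appl. 76, Springer, New York, 1996, 45--53.

\bibitem{DS} E.~Derbez, G.~Slade. The scaling limit of lattice trees in high dimensions. {\em Comm. Math. Phys.} 193 (1998), 69--104.

\bibitem{DV} M.D.~Donsker, S.R.S.~Varadhan. Asymptotics for the Wiener sausage. {\em Comm. Pure Appl. Math.} 28 (1975), 525--565.

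\bibitem{Dynkin} E.B.~Dynkin. Representation for functionals of superprocesses by multiple stochastic integrals, with applications to self-intersection local times. {\em Ast\'erisque} 157--158 (1988), 147--171.

\bibitem{KV} N.J.~Kalton, I.E.~Verbitsky. Nonlinear equations and weighted norm inequalities. {\em Trans. Amer. Math. Soc.} 351 (1999), 3441--3497.

\bibitem{KM} W.~K\"onig, P.~M\"orters. Brownian intersection local times: upper tail asymptotics and thick points. {\em Ann. Probab.} 30 (2002), 1605--1656.

\bibitem{LG} J.-F.~Le Gall. Spatial branching processes, random snakes and partial differential equations. Birkh\"auser, Basel, 1999.

\bibitem{LL} E.H.~Lieb, M.~Loss. Analysis, second edition. Amer. Math. Soc., Providence, 2001.

\bibitem{LM} T.C.~Lubensky, A.J.~McKane. Anderson localization, branched polymers and the Yang--Lee edge singularity. {\em J. Physique Lett.} 42 (1981), L331--L334.

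\bibitem{PS1} G.~Parisi, N.~Sourlas. Random magnetic fields, supersymmetry, and negative dimensions. {\em Phys. Rev. Lett.} 43 (1979), 744--745.

\bibitem{PS2} G.~Parisi, N.~Sourlas. Critical behavior of branched polymers and the Lee--Yang edge singularity. {\em Phys. Rev. Lett.} 46 (1981), 871--874.

\bibitem{Zhu} X.-P.~Zhu. A perturbation result on positive entire solutions of a semilinear elliptic equation. {\em J. Differential Equations} 92 (1991), 163--178.

\end{thebibliography}

\end{document}
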